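# Site-Resolved Imaging of a Bosonic Mott Insulator at the Minimal Lattice Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine theoretically how deep an optical lattice must be to pin an atom during fluorescence imaging. In the resolved-sideband description of a sinusoidal lattice with a depth of $s$ recoil energies, no cooling scheme keeps the escape probability per photon below $e^{-(2+o(1))\sqrt s}$. We construct a three-dimensional Raman sideband cycle that attains this exponent when each pumping event scatters one photon. Scattering $N$ photons with escape probability $\varepsilon$ therefore requires exactly $s=(\tfrac14+o(1))\ln^2(N/\varepsilon)$. We also prove an explicit bound for finite depth and any pump branching ratio. For a cubic lattice with the depth and photon number of the $^7$Li microscope of Kwon *et al.*, it gives an escape probability below $1.2\times10^{-4}$, compared with the measured $3.9\times10^{-2}$. With single-photon pumping, one third of the depth gives less than $7\times10^{-4}$. These figures are guarantees within an idealized model, and we report no measurements.

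## I. Introduction

Quantum gas microscopes read out a lattice gas atom by atom [1,2]. Each atom must scatter thousands of photons without leaving its site, so the lattice is typically raised to thousands of recoil energies. At fixed laser power, this depth limits the area that can be imaged.

Following the $^6$Li microscopes [3,4], Kwon *et al.* imaged a Mott insulator of 2,000 $^7$Li atoms by Raman sideband cooling [5]. At a depth of 3,950 recoil energies, an atom scattered about $5\times10^4$ photons per image, with 3.2% loss and 0.7% hopping. More recent experiments reached 99.8% survival for Sr in a lattice [6] and a pinning fidelity of 98.4% for $^{171}$Yb over about 7,000 sites [7]. Shallow-trap imaging is also being pursued in tweezers [8].

On the theoretical side, hopping has been estimated by semiclassical simulation [9], and recoil heating is usually treated in a harmonic well [10–12]. Imaging near the motional ground state has been demonstrated [13,14]. To our knowledge, neither the smallest possible escape probability at a given depth nor a protocol that provably reaches it has been established.

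In this work, we find both to leading exponential order. The optimum is $e^{-2\sqrt s}$ per photon. A harmonic well would predict the far smaller Poisson tail $e^{-(1/2+o(1))\sqrt s\ln s}$, so the limit is set by the anharmonicity of the lattice. Our protocol reverses the usual roles in sideband cooling: the lowest band is bright, and excited atoms descend in the dark. Its elementary step is the phonon subtraction demonstrated with ions by Um *et al.* [15], which is related to the vacuum measurement of Ref. [16].

Section II defines the model and the cooling cycle. Section III proves the fidelity bound and its optimality. Section IV evaluates the bound for a $^7$Li Mott insulator, and Sec. V concludes.

## II. Theoretical Setup

### A. Optical lattice and photon recoil

We consider a separable cubic lattice of spacing $a$, identical for all internal states. The units of length, energy and time are $a/\pi$, $E_r=h^2/8ma^2$ and $\hbar/E_r$. Along each axis,

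$$H=-\partial_x^2+V,\qquad V=s\sin^2x,\qquad s\ge4 .$$

Bloch functions satisfy $\psi(x+\pi)=e^{i\pi q}\psi(x)$ and are normalized on the cell $|x|<\pi/2$. Band $n=0,1,\dots$ lies above $n^2$ because $V\ge0$. The lowest band lies below $\sqrt s$: the trial function $\cos^\alpha x$ with $\alpha=\sqrt s$ is admissible for every $q$ and has energy $\alpha^2/(2\alpha-1)+s/(2\alpha+2)\le\sqrt s$.

A scattered photon multiplies the wave function along each axis by $e^{ikx}$. The recoil $k$ is bounded and is drawn independently for each photon. We define

$$g(y)=\max_\pm\langle e^{\pm2ky}\rangle\ge1,$$

with the maximum also taken over the axes.

We use the standard resolved-sideband approximation [10], which drops coherences between bands from one photon to the next. A photon then takes $\psi$ to the Bloch state $\psi_m$ with probability $|M_m(k)|^2$, where $M_m(k)=\int\bar\psi_m e^{ikx}\psi\,dx$. We make no harmonic or Lamb-Dicke expansion.

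### B. Raman sideband cycle

The cycle uses three dark states $d_1,d_2,d_3$ and one bright state $\uparrow$. The step for axis $\mu$ has three parts, with $n$ the band index along that axis.

1. A red-sideband passage maps $|d_\mu,n\rangle\to|\!\uparrow,n-1\rangle$ for $n\ge1$ and leaves $|d_\mu,0\rangle$ unchanged.
2. A recoil-free $\pi$ pulse exchanges $d_\mu$ and $\uparrow$.
3. Optical pumping empties $\uparrow$ into $d_{\mu+1}$, where $d_4\equiv d_1$.

An excited atom in $d_\mu$ thus descends by one band and scatters nothing. An atom with $n=0$ emits a *burst* of photons and is handed to the next axis. Each pump photon returns the atom to $\uparrow$ with probability $b$, independently of the motion.

The steps $\mu=1,2,3$ form a round of duration $\tau$, which is repeated without feedback. Three bursts form a *cycle*. We take the pulses to be ideal for all bands below a cutoff $E_c<s$, chosen in a band gap. The number of such bands is at most $\sqrt s+1$, so a cycle lasts at most

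$$T=3(\sqrt s+1)\tau .$$

### C. Escape probability

An atom starts in the lowest band and can escape in two ways. First, its energy along some axis can exceed $E_c$, which we always count as a failure. Second, it can tunnel while below $E_c$. Light couples to the atom through functions of position, so probability crosses a cell wall only through the current $j=2\,\mathrm{Im}(\bar ff')$, where $f$ is the wave function.

We define $P_{\rm esc}$ as the probability of the first event plus the time integral of $|j|$ at the walls. This is a conservative measure, since it counts every recrossing. For the lower bound we count only atoms lifted above the barrier, $E>s$, which are no longer bound to a site.

## III. Single-Site-Resolved Imaging

### A. Exact bound on recoil heating

We first construct a function of energy that a photon increases by at most a known factor. Let $Q(t)=E+s\sinh^2t$. Let $C$ and $S$ solve $R''=QR$ with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. Define

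$$u_y(E)=2C(y)S(y),\qquad \Phi_y(E)=\int_0^y\sqrt{Q(t)}\,dt .$$

The following identity is analogous to Gutzmer's formula for Hermite expansions [17].

**Lemma 1.** *Let $f$ be entire with $f(z+\pi)=e^{i\pi q}f(z)$. Then*

$$\langle f,u_y(H)f\rangle=\int_{-\pi/2}^{\pi/2}\!dx\int_{-y}^{y}\!dt\;w\,|f(x+it)|^2,\qquad w=I_0\!\left(2\sqrt{s\sin^2\!x\,(\sinh^2\!y-\sinh^2\!t)}\right).\tag{1}$$

*Proof.* Write $z=x+it$, $X=\sin^2x$, $Y=\sinh^2t$ and $Y_0=\sinh^2y$.

*Symmetry.* For two such functions $f,h$ and $\rho=f(z)\overline{h(z)}$,

$$(Hf)\bar h-f\,\overline{Hh}=i\left(\partial_x\partial_t+sX'Y'\right)\rho .$$

The series $w=\sum_j[sX(Y_0-Y)]^j/(j!)^2$ gives $\partial_x\partial_tw=-sX'Y'w$, and $\partial_xw=0$ at $t=\pm y$. Two integrations by parts show that $H$ is symmetric in the inner product defined by the right side of Eq. (1).

*Eigenfunctions.* Let $H\psi=E\psi$ and $\rho=|\psi(z)|^2$, and let $U(y)$ be the right side of Eq. (1) for $f=\psi$. Then

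$$\mathcal L\rho=4E\rho,\qquad \mathcal L=\partial_t^2-\partial_x^2+4s(X-Y+2XY).$$

For $\lambda>0$, put $G=e^{sX/\lambda-\lambda Y}$ and $D=\lambda\partial_\lambda$. Using $X'^2=4X(1-X)$, $X''=2-4X$, $Y'^2=4Y(1+Y)$ and $Y''=2+4Y$, one finds

$$\mathcal LG=\mathcal DG,\qquad \mathcal D=4D^2-4(\lambda-s/\lambda)D-2(\lambda+s/\lambda).$$

Let $\mathcal N(\lambda)=\iint G\rho$, with $t$ running over $\mathbb R$. This converges because the differential equation gives $\ln|\psi|\le O(e^{|t|})$. Integration by parts yields $\mathcal{DN}=4E\mathcal N$.

Since $\int_0^\infty e^{-\lambda v}I_0(2\sqrt{sXv})\,dv=e^{sX/\lambda}/\lambda$, we also have $\mathcal N=\lambda\int_0^\infty Ue^{-\lambda Y_0}dY_0$. Applying $\mathcal D$ under this integral gives

$$\mathcal{DN}=\lambda\int_0^\infty\Big[U''-4sY_0U+2s\!\int_0^{Y_0}\!U\,dY\Big]e^{-\lambda Y_0}\,dY_0 ,$$

where primes on $U$ denote $y$ derivatives. The boundary terms vanish because $U\simeq2\sqrt{Y_0}$ near zero. By uniqueness of the Laplace transform, the bracket equals $4EU$. Differentiating this equality gives

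$$U'''=4QU'+2Q'U,\qquad U(0)=U''(0)=0,\quad U'(0)=2 .$$

The product $2CS$ solves the same initial-value problem, so $U=u_y(E)$.

*General $f$.* If $f$ is $L^2$-orthogonal to the eigenspace of $E$, then $f=(H-E)h$ with $h$ entire and quasiperiodic. By symmetry, $f$ is also orthogonal to that eigenspace in the strip. Bessel's inequality then shows that the Bloch expansion of $f$ converges in the strip norm. Its sum is analytic and equals $f$ on the real axis, which proves Eq. (1). ∎

A photon multiplies $|f(x+it)|^2$ by $e^{-2kt}$, and $|t|\le y$ in the strip. For any Bloch state of energy $E$, it follows that

$$\sum_m u_y(E_m)|M_m(k)|^2\le e^{2|k|y}u_y(E),\qquad \Big\langle\sum_m u_y(E_m)|M_m(k)|^2\Big\rangle\le g(y)\,u_y(E).\tag{2}$$

The second inequality uses the convexity of $\langle e^{-2kt}\rangle$ in $t$.

**Lemma 2.** *For $E>0$, the functions $u_y(E)$ and $u_{y'}(E)/u_y(E)$ with $y'\ge y$ are nondecreasing in $E$. With $Q=Q(y)$ and $\Phi=\Phi_y(E)$,*

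$$\sqrt Q\,C\ge\sqrt E\cosh\Phi,\qquad \sqrt Q\,S\ge\sinh\Phi,\qquad \frac{\sqrt E}{Q}\sinh2\Phi\le u_y(E)\le\frac{\sinh2\Phi}{\sqrt E}.\tag{3}$$

*In the lowest band,*

$$u_y(E)\le u_0\equiv\sqrt\pi\,s^{-1/4}e^{2\sqrt s(\cosh y-1)}.\tag{4}$$

*For $E=(1-\sigma)s$ with $0\le\sigma<1$, and $\mathrm{gd}\,y=\arctan\sinh y$,*

$$\sinh y-\frac{\sigma\,\mathrm{gd}\,y}{1+\sqrt{1-\sigma}}\le\frac{\Phi}{\sqrt s}\le\sinh y-\frac\sigma2\,\mathrm{gd}\,y .\tag{5}$$

*The upper bound in Eq. (5) also holds for $\sigma<0$.*

*Proof.* Monotonicity follows because $C'/C$ and $S'/S$ increase with $E$, by Sturm comparison.

For Eq. (3), use $\Phi$ as the independent variable and let $R$ be $C$ or $S$. Since $Q$ increases,

$$\partial_\Phi R'=\sqrt QR,\qquad \partial_\Phi(\sqrt QR)\ge R',\qquad \partial_\Phi^2R\le R .$$

Comparison with $\cosh\Phi$ and $\sinh\Phi$ gives the lower bounds. It also gives $C\le\cosh\Phi$ and $S\le\sinh\Phi/\sqrt E$.

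For Eq. (4), note that $R_0=e^{\sqrt s(\cosh t-1)}$ solves $R_0''=(s\sinh^2t+\sqrt s\cosh t)R_0$. This coefficient is at least $Q$ when $E\le\sqrt s$. Hence $C\le R_0$ and $S\le R_0\int_0^yR_0^{-2}dt\le R_0\int_0^\infty e^{-\sqrt s\,t^2}dt$.

For Eq. (5), integrate $\sqrt{c^2-\sigma}=c-\sigma/(c+\sqrt{c^2-\sigma})$ with $c=\cosh t$, and bound the denominator. ∎

### B. Imaging fidelity analysis

The same identity controls tunneling. On a disc of radius $r$ in the complex plane, centered on a wall, the Taylor series of $f$ gives

$$\iint|f|^2\ge\pi r^2|f|^2+\tfrac12\pi r^4|f'|^2\ge\frac{\pi r^3}{\sqrt2}\,|j| ,$$

where the right sides are evaluated at the wall. For a wave packet, Eq. (1) holds with $x$ running over all cells, by Parseval's identity in $q$. We use a strip of half-width $y'\ge y$, take $r<\min(y',\pi/2)$, and bound $w$ from below on each disc. The total current through all walls is then at most $\langle F(H)\rangle$, where

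$$F(E)=\frac{\sqrt2\,u_{y'}(E)}{\pi r^3\,I_0\!\left(2\sqrt s\cos r\sqrt{\sinh^2y'-\sinh^2r}\right)} .\tag{6}$$

A Bloch state has $|dE/dq|=\pi|j|$, so the width of a band is at most $\pi$ times the largest $F$ in it.

**Theorem 1.** *Let $b\,g(y)<1$ and $K=(1-b)g(y)/[1-b\,g(y)]$. The escape probability during $L$ cycles obeys*

$$P_{\rm esc}\le3(L+1)B,\qquad B=K^3\,\frac{u_0}{u_y(E_c)}\,\big[1+TF(E_c)\big].\tag{7}$$

*For $b=0$, a suitable $E_c$ gives $B\le(1+\tau)\,s^Ae^{-2\sqrt s}$ at large $s$, with $A$ independent of $s$. For $b>0$ and any fixed $y$ with $b\,g(y)<1$, the same bound holds with $2$ replaced by $2(1-e^{-y})$.*

*Proof.* Fix an axis and divide time at the beginning of each of its bursts. There are at most $L+1$ intervals, each no longer than $T$. Every interval starts with that axis in the lowest band and contains at most three bursts.

Condition on the total number $m$ of photons in these bursts. It is independent of the motion and obeys $\langle g^m\rangle\le K^3$. Stop the process when the energy along any axis exceeds $E_c$.

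Let $i$ count the photons scattered so far in the interval. The pulses never raise the energy, so Eq. (2) shows that $g^{-i}u_y(E)$ is a supermartingale. By optional stopping, the mean of $u_y(E)$ is at most $K^3u_0$ at every instant of the interval and at its end.

By Markov's inequality, the axis exceeds $E_c$ with probability at most $K^3u_0/u_y(E_c)$. Below the cutoff, Lemma 2 gives $F(E)\le u_y(E)F(E_c)/u_y(E_c)$. The integrated current is therefore at most $TF(E_c)K^3u_0/u_y(E_c)$. Summing over intervals and axes gives Eq. (7).

For the asymptotic statements, take $E_c=(1-\sigma)s$, $y'=y$ and $r=s^{-1/2}$. Let $y$ be fixed or equal to $\frac12\ln s$. Equations (3)–(6) give

$$\frac{u_0}{u_y(E_c)}\le s^Ae^{-2\sqrt s(1-e^{-y})+\pi\sigma\sqrt s},\qquad F(E_c)\le s^Ae^{-\sigma\sqrt s\,\mathrm{gd}\,y}.$$

Choose $\sigma$ to be a large constant times $\ln s/\sqrt s$. Then $F\ll1$, so a negligible shift places $E_c$ in a gap. For $b=0$, choose $y=\frac12\ln s$. Then $K=g(y)$ is polynomial in $s$ and $\sqrt s\,e^{-y}=1$. ∎

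The pulses need not be exponentially accurate. Suppose each step sends an excited atom to the pump prematurely with probability at most $\xi$, without raising its energy. The mean $\bar u$ at the start of successive intervals then obeys $\bar u_{l+1}\le u_0+\xi\sqrt s\,K^3\bar u_l$. If $\xi\sqrt s\,K^3\le\frac12$, the bound (7) at most doubles.

### C. Limit for any cooling scheme

The Landau-Lifshitz estimate of matrix elements [18] suggests the exponent $2\int_0^\infty(\cosh t-\sinh t)\,dt=2$ for ejection from the bottom of a well. We now prove that no bound state does better. The hypothesis below holds for spontaneous emission whenever the lattice spacing exceeds half the fluorescence wavelength.

**Theorem 2.** *Suppose the density of $k$ is bounded below by a positive constant on an interval longer than 2. For every Bloch state with $E\le s$, one photon raises the energy above $s$ with probability at least $e^{-(2+o(1))\sqrt s}$, uniformly in the state.*

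*Proof.* We show that a large, fictitious kick reaches the barrier with the required weight. An exact recurrence then transfers this bound to the physical kick. Fix $0<\delta<1$ and a large $y$. The constant $A$ may depend on both and may change from line to line.

*Step 1: growth of $\psi$ along the imaginary axis.* The kinetic energy $P=\int|\psi'|^2$ exceeds $0.01$. Otherwise $|\psi|$ would vary by at most $\sqrt{\pi P}<0.18$ across the cell, so that $|\psi|>0.38$ and $\int(V-E)^2|\psi|^2>0.05s^2$. This would contradict

$$\int(V-E)^2|\psi|^2=-\int(V-E)|\psi'|^2-\mathrm{Re}\!\int V'\bar\psi\psi'\le0.11s .$$

In particular, all energies exceed $0.01$.

The function $\Theta=|\psi'|^2+(E-V)|\psi|^2$ obeys $\Theta'=-V'|\psi|^2$. It is therefore largest at $x=0$, and $\Theta(0)\ge\frac1\pi\int\Theta=2P/\pi$. Since $\psi(it)=\psi(0)C(t)+i\psi'(0)S(t)$, Eq. (3) gives

$$|\psi(it)|^2+|\psi(-it)|^2\ge\frac{2\Theta(0)}{Q(t)}\sinh^2\Phi_t(E).\tag{8}$$

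*Step 2: a large kick.* Define

$$p(E)=\sqrt{E+s\sinh^2y},\qquad E_*=(1+\delta)s,\qquad \ell=p(E_*)-p(E).$$

Then $\sqrt s/A\le\ell\le\sqrt s/\sinh y$. Fix $\kappa$ such that $\kappa$ and $\kappa-2$ lie in the given interval and stay a fixed distance from the integers.

Choose $k\in\kappa+2\mathbb Z$ with $||k|-\ell|\le1$. Choose its sign so that $e^{ikz}$ amplifies the larger term of Eq. (8) at $t=y-s^{-1/2}$. In Eq. (1), keep only a disc of radius $s^{-1/2}$ around that point, and use $w\ge1$ and the mean-value inequality. This gives

$$Z\equiv\sum_mu_y(E_m)|M_m(k)|^2\ge s^{-A}e^{2\ell y+2\Phi_y(E)} .$$

We locate the dominant terms by exponential tilting. Apply the first inequality of Eq. (2) at $y\pm\epsilon$. Use Eq. (3), together with

$$\Phi_{y\pm\epsilon}(E')=\Phi_y(E')\pm\epsilon\,p(E')+O(\epsilon^2\sqrt s),$$

which is uniform in $E'$. The terms with $|p(E_m)-p(E_*)|\ge\eta\sqrt s$ then contribute at most

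$$s^AZ\exp\left[-2\epsilon\eta\sqrt s+O(\epsilon^2\sqrt s)\right].$$

Choose $\eta$ so that all other terms lie in the window $\mathcal W=\{m:s<E_m<(1+2\delta)s\}$. For small fixed $\epsilon$ and large $s$, this window carries at least $Z/2$. Equations (3) and (5), with $\Phi_y(E)\ge\sqrt s(\cosh y-1)$, now give

$$\sum_{m\in\mathcal W}|M_m(k)|^2\ge s^{-A}e^{2\Phi_y(E)-2\Phi_y((1+2\delta)s)}\ge s^{-A}e^{-(2+\pi\delta)\sqrt s}.\tag{9}$$

*Step 3: the physical kick.* With $\bar E=(E+E_m)/2$, the product $v=\bar\psi_m\psi$ satisfies

$$v''''=2[(V-\bar E)v]''+2[(V-\bar E)v']'-(E_m-E)^2v .$$

Multiplying by $e^{i\nu x}$ with $\nu\in\kappa+2\mathbb Z$ and integrating over the cell gives

$$\left[\nu^4+2\nu^2(s-2\bar E)+(E_m-E)^2\right]M_m(\nu)=s\nu\left[(\nu+1)M_m(\nu+2)+(\nu-1)M_m(\nu-2)\right].\tag{10}$$

For $m\in\mathcal W$ and $|\nu|\le\sqrt s$, the left bracket is $O(s^2)$. For $|\nu|\ge2$, one step of Eq. (10) in either direction therefore multiplies the larger of two consecutive amplitudes by at most $O(s/\nu^2)$, with an absolute constant. The finitely many remaining steps cost a power of $s$. Multiplying the $\ell/2+O(1)$ factors and using $n!\ge(n/e)^n$, we obtain

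$$|M_m(k)|\le s^A\left(\frac{A_0\sqrt s}{\ell}\right)^{\ell}\max\{|M_m(\kappa)|,|M_m(\kappa-2)|\},$$

where $A_0$ is an absolute constant. Since $\ell\le\sqrt s/\sinh y$, the middle factor is below $e^{\delta\sqrt s}$ when $y$ is large enough.

By Eq. (9), the ejection probabilities for the kicks $\kappa$ and $\kappa-2$ sum to at least $s^{-A}e^{-(2+\pi\delta+2\delta)\sqrt s}$. The admissible $\kappa$ form a set of positive measure. Integrating over it and letting $\delta\to0$ proves the theorem. ∎

Theorem 2 applies to every photon, whatever mixture of Bloch states the cooling has prepared. At bounded $s$, the ejection probability is also bounded away from zero. This follows by compactness, because Eq. (10) prevents two consecutive amplitudes from both vanishing.

We combine this with Theorem 1 for $b=0$ and $\tau=e^{o(\sqrt s)}$. The least depth at which $N$ photons can be scattered with escape probability $\varepsilon\le\frac12$ is

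$$\boxed{\,s_{\min}=\left(\tfrac14+o(1)\right)\ln^2(N/\varepsilon)\,}\qquad(N/\varepsilon\to\infty).\tag{11}$$

## IV. Site-Resolved Imaging of a Mott Insulator

We now evaluate Eq. (7) for the $^7$Li parameters of Ref. [5]: $a=752$ nm, $E_r=h\times12.6$ kHz, and fluorescence at 671 nm. The photon momentum is $k_0=2.24$. We assume isotropic emission and a pump incident at random from either end of a body diagonal, so that

$$g(y)=\cosh\!\left(\frac{2k_0y}{\sqrt3}\right)\frac{\sinh2k_0y}{2k_0y}.$$

We take $\tau=100\ \mu$s, $y'=2$ and $r=0.1$. The table follows by substitution into Eqs. (3)–(7), using $I_0(z)\ge e^z/\sqrt{2\pi z}$ for $z\ge1$. The first column has the depth of Ref. [5] and the $D_1$, $F'=2$ branching ratio $b=1/2$. The second assumes single-photon pumping.

| | $s=3950,\ b=1/2$ | $s=1296,\ b=0$ |
|---|---|---|
| $y$ | 0.3 | 0.9 |
| $E_c/s$ | 0.8 | 0.7 |
| $\ln K^3$ | 5.84 | 10.77 |
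| $\ln u_0$ | 4.20 | 29.96 |
| $\ln u_y(E_c)$, lower bound | 29.52 | 59.50 |
| $TF(E_c)$, upper bound | 0.30 | 0.85 |
| $B$, upper bound | $4.6\times10^{-9}$ | $1.35\times10^{-8}$ |
| Bursts for a mean of $5\times10^4$ photons | $2.5\times10^4$ | $5\times10^4$ |
| $P_{\rm esc}$, upper bound | $1.2\times10^{-4}$ | $7\times10^{-4}$ |

The bands near $E_c$ are narrower than $0.004E_r$, so moving the cutoff into a gap does not affect these bounds. A ten times slower sequence raises them by less than a factor of six. As a harmonic estimate, separate from the proof, a cycle takes about 1.5 rounds. The two exposures would then last roughly 1.2 s and 2.4 s.

At unity filling, the atoms can be treated separately until the first escape. For a Mott insulator of 2,000 atoms, the first column guarantees that no atom escapes in at least 76% of the images. The rates measured in Ref. [5] correspond to about 78 lost or displaced atoms per image. The second column keeps the pinning fidelity above 99.9% at one third of the depth, where the same laser power covers about three times the area.

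This comparison is between a model and an experiment. The apparatus of Ref. [5] uses a nonseparable planar lattice and a light sheet, whereas our lattice is cubic. We omit reconstruction errors, background collisions, off-resonant Raman scattering, and the heating caused by a different potential in the optically excited state [19]. These effects must be suppressed separately. The cycle also needs three addressable dark states. Nuclear-spin projections of $^7$Li at high field are candidates, but we have not analyzed their level scheme.

## V. Conclusions and outlook

We have shown that the best escape probability per photon in resolved-sideband imaging of a sinusoidal lattice is $e^{-(2+o(1))\sqrt s}$. A Raman cycle in which excited atoms descend without scattering attains this limit in three dimensions, which fixes the minimal pinning depth as in Eq. (11). The explicit bound (7) covers the full anharmonic band structure, tunneling, and repeated scattering during optical pumping.

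The matching upper bound requires single-photon pumping. For $b>0$, the lower bound still holds and Eq. (7) gives a smaller exponent, but we have not determined the optimum. Other open problems are the extension to nonseparable and state-dependent lattices and an experimental test of the cycle.
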